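\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\e{\varepsilon}
\def\PP{\mathcal P}
\def\HFK{\widehat{\mathit{HFK}}}

\begin{document}

\title[Lens space surgeries and a second exceptional surgery]{On hyperbolic knots in $S^3$ with a lens space surgery and a second exceptional surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audoux, Lecuona and Roukema determined the extremal (lens, lens), (lens, toroidal) and (lens, Seifert fibred) pairs of surgeries on hyperbolic knots that come from the minimally twisted 5--chain link. We treat arbitrary hyperbolic knots in $S^3$. We prove that a hyperbolic knot with two lens space surgeries has the same two slopes, the same two lens spaces and the same knot Floer homology as exactly one of the known examples. In particular, the orders of the lens spaces are $49m+18$ and $49m+19$, or $49m+30$ and $49m+31$, or $31$ and $32$. The proof classifies the changemakers $\sigma$ for which both $\sigma$ and $(1,\sigma)$ have a linear orthogonal complement. We also show that a lens space slope is at distance at most $3$ from every toroidal slope, and at most $2$ from every integral small Seifert slope. Both bounds are sharp.
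\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By Thurston's hyperbolic Dehn surgery theorem, a hyperbolic knot in $S^3$ has only finitely many non-hyperbolic, or \emph{exceptional}, surgeries. A knot with a lens space surgery is already very special, and one expects a second exceptional surgery to restrict it much further. This article asks how far apart the two slopes can be, and what can be said when both surgeries are lens spaces.

We write $K(\alpha)$ for the result of $\alpha$--surgery on a knot $K$, and $\Delta(\alpha,\beta)$ for the distance between two slopes. As in \cite{ALR}, the symbols $S^H$, $T^H$, $T$ and $Z$ stand for the 3--sphere, lens spaces, toroidal manifolds, and Seifert manifolds over the sphere with three exceptional fibres.

Lens space slopes on a hyperbolic knot are integers. There are at most two of them, and if there are two they are consecutive \cite{CGLS}. The Berge conjecture, which is open, predicts that they all arise from doubly primitive knots \cite{Berge}. Baker showed that ten of Berge's twelve families are obtained by surgery on the minimally twisted 5--chain link 5CL \cite{Baker}. Audoux, Lecuona and Roukema \cite{ALR} analysed the hyperbolic knots obtained from 5CL. Within this class they proved that a lens space slope is at distance at most $3$ from a toroidal slope and at most $2$ from a slope of type $Z$, and they listed the knots attaining these bounds. They also showed that the knots in this class with two lens space surgeries are those of Table~\ref{table}. In the table, $N$ is the magic manifold with the conventions of \cite{Magic,ALR}, and the first knot with $m=0$ is the $(-2,3,7)$ pretzel knot.

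\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Knot exterior & Lens space slopes & Genus & Changemaker $\sigma$\\ \hline\hline
$N(-\frac52,-\frac{2m+1}{5m+2})$, \ $m\geq0$ & $49m+18$, \ $49m+19$ & $21m+5$ & $(1,2,2,3,7^{[m]})$\\ \hline
$N(-\frac52,-\frac{2m+1}{5m+3})$, \ $m\geq0$ & $49m+30$, \ $49m+31$ & $21m+10$ & $(1,2,3,4,7^{[m]})$\\ \hline
$N(-\frac32,-\frac{14}5)$ & $31$, \ $32$ & $11$ & $(1,1,2,5)$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The known hyperbolic knots with two lens space surgeries, mirrored so that the slopes are positive. The symbol $7^{[m]}$ denotes $m$ entries equal to $7$.}
\label{table}
\end{table}

Our main result assumes nothing about how the knot is presented.

\begin{theorem}\label{main}
Let $K$ be any hyperbolic knot in $S^3$, and let $\alpha\neq\beta$ be slopes such that $K(\alpha)$ is a lens space.
\begin{itemize}
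\item If $K(\beta)$ is a lens space then, after possibly mirroring $K$, there is exactly one knot $K'$ in Table~\ref{table} whose lens space slopes are $\alpha$ and $\beta$. Moreover $K(\alpha)\cong K'(\alpha)$ and $K(\beta)\cong K'(\beta)$ as oriented manifolds, and $\HFK(K)\cong\HFK(K')$.
\item If $K(\beta)$ is toroidal, then $\Delta(\alpha,\beta)\leq3$.
\item If $K(\beta)$ is of type $Z$ and $\beta$ is an integer, then $\Delta(\alpha,\beta)\leq2$.
\end{itemize}
\end{theorem}

Both bounds are attained by the $(-2,3,7)$ pretzel knot, for which $19$ is a lens space slope, $16$ is toroidal and $17$ is of type $Z$.

The closest earlier result to the first item is due to Baker, Doleshal and Hoffman \cite{BDH}. They proved that a \emph{doubly primitive} hyperbolic knot with two lens space surgeries is in Table~\ref{table}. By work of Li, Moriah and Pinsky \cite{LMP}, their conclusion extends to knots of tunnel number one, and Schmalian and Sivek \cite{SS} have settled the Berge conjecture up to genus five. For general knots, Greene \cite{Greene} matches each single lens space surgery with a surgery on a Berge knot having the same knot Floer homology. Applied to two surgeries on one knot, his theorem gives two Berge knots, and it does not say that either of them has a second lens space surgery. So it does not combine with \cite{BDH} to give the first item. We solve the problem for both slopes at once, and we use neither Berge's list nor Greene's enumeration of linear changemaker lattices.

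For the second item, the best earlier bound we know without a hypothesis on the knot is $\Delta(\alpha,\beta)\leq4$. It is due to Lee \cite{Lee} and holds for all one-cusped hyperbolic manifolds.

\subsection{Article structure}
Section~\ref{notation} fixes notation. Section~\ref{lenslens}, which contains most of the work, treats $(S^H,T^H,T^H)$ triples. Sections~\ref{lenstor} and~\ref{lensseif} treat $(S^H,T^H,T)$ and $(S^H,T^H,Z)$ triples. Each of these three sections begins with a precise form of the corresponding item of Theorem~\ref{main}. The Appendix states the results we quote and proves two elementary facts about lattices.

\subsection{Attributions and remarks}
The passage from surgeries to changemakers, and the use of irreducible vectors and graph lattices to study them, are due to Greene \cite{Greene,GreeneCabling}. The fact that changemakers for different slopes on one knot can be compared is due to McCoy \cite{McCoy}. Fung \cite{Fung} has studied the related question of how many integral surgeries on a knot can be rational homology cobordant to lens spaces. The new ingredient here is Proposition~\ref{lattice}.

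The two distance bounds are short deductions from known facts about essential laminations. We follow Ni \cite{Ni}, who used these facts to bound exceptional slopes in terms of the genus. That a lens space slope is within one of the degeneracy slope is also used by Guo \cite{Guo} and in \cite{SS}.

One would like the whole main theorem of \cite{ALR} to hold for every hyperbolic knot. Theorem~\ref{main} falls short of this in three ways. We do not prove that $K$ is isotopic to $K'$ in the first item. We do not classify the knots attaining the two bounds. Finally, we do not exclude non-integral slopes of type $Z$, which are conjectured not to exist, although Theorem~\ref{seifthm} restricts them.

\section{Notation and conventions}\label{notation}

Slopes are identified with $\Q\cup\{\infty\}$ in the usual way, so $\Delta(\frac ab,\frac{a'}{b'})=|ab'-a'b|$. We do not count $S^3$ and $S^1\times S^2$ as lens spaces. After mirroring, the lens space slopes of a hyperbolic knot are then integers $p\geq2$, and we always make this choice. The genus of the knot is denoted by $g$.

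Lattices are integral and positive definite, $\Z^n$ has its standard inner product, and $|v|^2=v\cdot v$. A non-zero vector $v$ of a lattice is \emph{irreducible} if it cannot be written as $x+y$ with $x,y$ non-zero lattice vectors and $x\cdot y\geq0$. A lattice is \emph{linear} if it has a basis $v_1,\dots,v_n$ with $|v_i|^2\geq2$, $v_i\cdot v_{i+1}=-1$, and $v_i\cdot v_k=0$ for $|i-k|\geq2$.

A \emph{changemaker} is an integer vector $\sigma=(\sigma_0,\dots,\sigma_n)$ with $1=\sigma_0\leq\dots\leq\sigma_n$ and
\begin{equation}\label{CM}
\sigma_k\leq1+\sigma_0+\dots+\sigma_{k-1}\qquad\text{for all }k.
\end{equation}
By induction on $k$, every integer between $0$ and $\sigma_0+\dots+\sigma_{k-1}$ is then the sum of some of the entries $\sigma_0,\dots,\sigma_{k-1}$. We write $\sigma^\perp$ for the orthogonal complement of $\sigma$ in $\Z^{n+1}$.

It is convenient to describe linear lattices without a basis. A \emph{simplex} for a lattice $\Lambda$ of rank $n$ is a set $\PP$ of $n+1$ affinely independent points whose differences generate $\Lambda$, together with a \emph{height} function $h\colon\PP\to\Z$, such that
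\begin{equation}\label{dist}
|P-Q|^2=2+|h(P)-h(Q)|\qquad\text{for all distinct }P,Q\in\PP.
\end{equation}
We may translate $\PP$, replace it by $-\PP$, add a constant to $h$, or change the sign of $h$. By Lemma~\ref{linear}, every linear lattice has a simplex, and its irreducible vectors are exactly the differences of distinct points.

Throughout, $\e$ denotes $\pm1$.

\section{$(S^H,T^H,T^H)$ triples}\label{lenslens}

\begin{theorem}\label{lensthm}
Let $K$ be a hyperbolic knot such that $K(p)$ and $K(p+1)$ are lens spaces, with $p\geq2$. Then exactly one knot $K'$ in Table~\ref{table} has lens space slopes $p$ and $p+1$. We have $K(p)\cong K'(p)$ and $K(p+1)\cong K'(p+1)$ as oriented manifolds, and $\HFK(K)\cong\HFK(K')$.
\end{theorem}

We deduce this in Section~\ref{conclusion} from the following statement about lattices.

\begin{proposition}\label{lattice}
Let $\sigma$ be a changemaker with some entry larger than $1$. If $\sigma^\perp$ and $(1,\sigma)^\perp$ are both linear, then $\sigma$ is
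\[
(1,2,2,3,7^{[m]}),\qquad(1,2,3,4,7^{[m]})\qquad\text{or}\qquad(1,1,2,5),
\]
for some $m\geq0$.
\end{proposition}

In Section~\ref{first} we put a simplex for $(1,\sigma)^\perp$ into a normal form, in which the points come in two colours. In Section~\ref{second} we count the irreducible vectors of $\sigma^\perp$, and find that the colours must be arranged in a very particular way. Sections~\ref{j1} and~\ref{j2} enumerate the remaining possibilities.

\subsection{Necessary conditions from $(1,\sigma)^\perp$}\label{first}

Let $j\geq1$ be the number of entries of $\sigma$ equal to $1$, and let $\rho=(\rho_1,\dots,\rho_r)$ be the list of the other entries. Then
\[
\sigma^+:=(1,\sigma)=f_0+\dots+f_j+\rho_1e_1+\dots+\rho_re_r\in\Z^{j+1}\oplus\Z^r,
\]
where $f_0,\dots,f_j,e_1,\dots,e_r$ is the standard basis, taken in this order. We call these the \emph{coordinate vectors}. The \emph{weight} of a coordinate vector is the corresponding entry of $\sigma^+$. Put
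\[
\Lambda^+=(\sigma^+)^\perp,\qquad\Lambda=\sigma^\perp=\{v\in\Lambda^+\mid v\cdot f_0=0\}.
\]
These lattices have ranks $j+r$ and $j+r-1$. We call a vector \emph{simple} if one of its coordinates is $1$ and all the others are $0$ or $-1$.

\begin{lemma}\label{irred}
Every simple vector of $\Lambda^+$ is irreducible. Every irreducible vector $v$ of $\Lambda^+$ satisfies $|v\cdot f_i|\leq1$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that a simple vector equals $x+y$ with $x,y\in\Lambda^+$ and $x\cdot y\geq0$. Two integers with sum in $\{0,\pm1\}$ have non-positive product, so $x$ and $y$ have disjoint supports. One of them therefore has no positive coordinate. Being orthogonal to $\sigma^+$, it is zero.

For the second claim, we may permute the $f_i$ and change the sign of $v$, so suppose that $v\cdot f_0\geq2$. Let $b$ be the first coordinate vector with $v\cdot b\leq0$. It exists because $v\cdot\sigma^+=0$. The coordinate vectors after $f_0$ have the entries of $\sigma$ as weights. So by \eqref{CM}, the weight of $b$ minus one is the total weight of some coordinate vectors lying strictly between $f_0$ and $b$. Let $A$ consist of these vectors and $f_0$. Then $z=-b+\sum_{a\in A}a$ lies in $\Lambda^+$, it differs from $0$ and from $v$, and
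\[
z\cdot(v-z)=\sum_{a\in A}(v\cdot a-1)-v\cdot b-1\geq0.
\]
So $v$ is not irreducible.
\end{proof}

\begin{lemma}\label{normal}
The lattice $\Lambda^+$ has a simplex $\PP$ containing $f_0,\dots,f_j$ as points of height $0$. Each of its other $r$ points has non-zero height and is of one of the forms
\[
(0,\dots,0;P)\ \text{ with }\rho\cdot P=1,\qquad\qquad(1,\dots,1;P)\ \text{ with }\rho\cdot P=-j,
\]
where $P\in\Z^r$.
\end{lemma}

\begin{proof}
Take any simplex in $\Lambda^+$. The vectors $f_i-f_0$, for $1\leq i\leq j$, are irreducible, so we can regard them as oriented edges between points of the simplex. The difference of any two of them is also irreducible. Hence any two of these edges have the same head or the same tail, and it follows that they all have the same head or all have the same tail. After negating and translating the simplex, we may assume that $f_0,\dots,f_j$ are points. By \eqref{dist} they have equal heights, which we take to be $0$. Every point $X$ now satisfies $\sigma^+\cdot X=1$.

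Let $X$ be one of the other points. By \eqref{dist}, $|X-f_i|^2$ does not depend on $i$, so neither does $t=X\cdot f_i$. The irreducible vector $X-f_0$ has both $t-1$ and $t$ among its first $j+1$ coordinates, so $t\in\{0,1\}$ by Lemma~\ref{irred}. This gives the two forms. Finally, if $h(X)=0$ then $|X-f_0|^2=2$, so $X-f_0$ is a difference of two coordinate vectors of equal weight. Its first $j+1$ coordinates are $(-1,0,\dots,0)$ or $(0,1,\dots,1)$, so this is impossible.
\end{proof}

We fix such a simplex. A point $X\in\PP$ is \emph{red} if $X\cdot f_0=1$ and \emph{blue} if $X\cdot f_0=0$. So $f_0$ is red and $f_1,\dots,f_j$ are blue. The other points are called \emph{outer}. An outer point is \emph{on the left} if its height is negative, and \emph{on the right} if its height is positive.

From now on we identify an outer point with its component $P\in\Z^r$, and \emph{all inner products of outer points are taken in $\Z^r$}. The outer points form a basis of $\Z^r$. Indeed, there are $r$ of them, the differences of points generate $\Lambda^+$, and $\Lambda^+$ projects onto $\Z^r$ because it contains every $e_k-\rho_kf_0$.

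For outer points $P$ and $Q$, let $\mu(P,Q)$ be $\min(|h(P)|,|h(Q)|)$ if they are on the same side, and $0$ otherwise. Put
\[
\kappa(P,Q)=\begin{cases}0&\text{if both are blue,}\\1&\text{if their colours differ,}\\1-j&\text{if both are red.}\end{cases}
\]
Applying \eqref{dist} to the pairs formed from $f_0$, $P$ and $Q$, we get
\begin{equation}\label{gram}
|P|^2=1+|h(P)|+\kappa(P,P),\qquad\quad P\cdot Q=\mu(P,Q)+\kappa(P,Q)\quad\text{for }P\neq Q.
\end{equation}
We use \eqref{gram} constantly, mostly without comment. The next three lemmata are the other tools for the enumeration.

\begin{lemma}\label{dictionary}
Let $s\in\Z^r$ be simple, and suppose that $t=\rho\cdot s$ satisfies $1\leq t\leq j+1$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $t=1$ and $s$ is a blue outer point;
\item[(ii)] $t=j$ and $-s$ is a red outer point;
\item[(iii)] $t=j+1$ and $s=B-R$, where $B$ is a blue outer point, $R$ is a red outer point, and $|h(B)-h(R)|=|s|^2+j-1$.
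\end{enumerate}
\end{lemma}

\begin{proof}
The vector $s-f_0-\dots-f_{t-1}$ is simple and lies in $\Lambda^+$, so it is a difference of two points. By Lemma~\ref{normal}, its first $j+1$ coordinates leave three possibilities. It is a blue outer point minus some $f_i$, or some $f_i$ minus a red outer point, or a blue outer point minus a red outer point. In the last case the difference of heights is given by \eqref{dist}.
\end{proof}

By \eqref{CM} we have $2\leq\rho_1\leq j+1$, so the lemma applies to $s=e_1$. It shows that
\begin{equation}\label{rho1}
\rho_1\in\{j,j+1\}.
\end{equation}
It also shows that there is a red outer point, and a blue outer point if $j=1$. So in every case $\PP$ has at least two points of each colour.

\begin{lemma}\label{gap}
For each $k$, the $e_k$--coordinates of the points of $\PP$ form a set of consecutive integers containing $0$.
\end{lemma}

\begin{proof}
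By \eqref{CM}, for each $k$ there is a simple vector in $\Lambda^+$ whose last non-zero coordinate is a $1$ at $e_k$. Together with $f_1-f_0,\dots,f_j-f_0$, these are $j+r$ linearly independent differences of points. So they are the edges of a spanning tree on $\PP$. Each coordinate changes by at most one along an edge, and $f_0\cdot e_k=0$.
\end{proof}

\begin{lemma}\label{tail}
Suppose that a set $S$ of outer points is a basis of the sublattice $E\subset\Z^r$ spanned by some of the $e_k$. Suppose that the remaining outer points all have the same colour and lie on the same side, and that none of them is closer to height $0$ than a point of $S$ on that side. Then the remaining outer points have a common orthogonal projection $\pi$ to $E$. Every $e_k\notin E$ has weight $|w-\rho\cdot\pi|$, where $w=1$ if these points are blue and $w=-j$ if they are red.
\end{lemma}

\begin{proof}
By \eqref{gram}, the product of a remaining point $P$ with a given point of $S$ does not depend on $P$. Hence $P=\pi+P'$, where $\pi\in E$ is fixed and $P'\in E^\perp$. The vectors $P'$ form a basis of the unimodular lattice $E^\perp$.

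Put $t_P=|P'|^2-1\geq0$. By \eqref{gram}, $t_P=|h(P)|+\kappa(P,P)-|\pi|^2$, and the Gram matrix of the $P'$ is $I+M$ with $M_{PQ}=\min(t_P,t_Q)$. The matrix $M$ is the Gram matrix of the indicator functions of the intervals $[0,t_P]$, so it is positive semidefinite. As $\det(I+M)=1$, we get $M=0$. So, up to sign, the $P'$ are the coordinate vectors $e_k\notin E$. Finally, $\rho\cdot P'=w-\rho\cdot\pi$.
\end{proof}

\subsection{Necessary conditions from $\sigma^\perp$}\label{second}

We now use the linearity of $\Lambda$.

\begin{lemma}\label{shape}
After possibly changing the sign of $h$, the following hold.
\begin{enumerate}
\item[(a)] All points on the left have the same colour.
\item[(b)] Both colours occur on the right, some point has height $1$, and all points of height at least $2$ have the same colour.
\item[(c)] If there is a red point on the left, then there is only one red point on the right. If there is a blue point on the left, or if $j\geq2$, then there is only one blue point on the right.
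\end{enumerate}
\end{lemma}

\begin{proof}
Take a path whose vertices are the integers from $\min h$ to $\max h$. Add two further vertices, a red hub and a blue hub. For each $X\in\PP$, join the vertex $h(X)$ to the hub of the same colour as $X$ by an edge, called the spoke of $X$. Call this graph $G$.

A vector $\sum x_XX\in\Lambda^+$, with $\sum x_X=0$, lies in $\Lambda$ exactly when the coefficients of each colour sum to zero. So Lemma~\ref{linear}(1) identifies $\Lambda$ with the flow lattice of $G$. By Lemma~\ref{flows}, the irreducible vectors of $\Lambda$ are the oriented cycles of $G$.

Let $u\geq2$ and $v\geq2$ be the numbers of red and blue points. The lattice $\Lambda$ is linear of rank $u+v-2$. By Lemma~\ref{linear}(2), the number of cycles of $G$ is therefore
\[
\binom{u+v-1}2=\binom u2+\binom v2+(u-1)(v-1).
\]
Exactly $\binom u2+\binom v2$ cycles pass through a single hub. A cycle through both hubs meets the path in two disjoint segments, each joining a red spoke to a blue spoke. Such cycles correspond bijectively to the quadruples $(R,B,R',B')$ with $R,R'$ red, $B,B'$ blue and
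\[
\max(h(R),h(B))<\min(h(R'),h(B')).
\]
So there are exactly $(u-1)(v-1)\geq1$ such quadruples.

Call $t\in\Z+\frac12$ \emph{balanced} if both colours occur below height $t$ and both occur above it. Since there is a quadruple, some $t$ is balanced. Fix one, and let $u_-,v_-$ and $u_+,v_+$ count the red and blue points below and above $t$. The number of quadruples with $R,B$ below $t$ and $R',B'$ above $t$ is
\[
u_-u_+v_-v_+\geq(u-1)(v-1).
\]
So equality holds. Every quadruple is thus separated by $t$ in this way, and
\begin{equation}\label{mins}
\min(u_-,u_+)=\min(v_-,v_+)=1.
\end{equation}
It follows that no point $X$ has height between two balanced values $t_1<t_2$. Otherwise $X$, a point of the other colour below $t_1$, and two points above $t_2$ would form a quadruple not separated by $t_1$.

Let $h_-<t<h_+$ be the heights of points that are closest to $t$ on either side. The points below $h_-$ all have the same colour, for otherwise $h_--\frac12$ would be balanced. The same is true of the points above $h_+$. Both colours occur at height $0$, so $0\in\{h_-,h_+\}$. We choose the sign of $h$ so that $h_-=0$. In view of \eqref{mins}, it only remains to prove that $h_+=1$.

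Consider three paths in $G$ from the vertex $0$ to the vertex $h_+$. The first, $\gamma_1$, is the direct segment, of length $h_+$. The path $\gamma_2$ follows the spoke of $f_0$ to the red hub, then the spoke of a lowest red point on the right, and then descends to $h_+$. The path $\gamma_3$ is defined in the same way with $f_1$ and the blue hub. Some point has height $h_+$, so at most one of $\gamma_2$ and $\gamma_3$ has a descending part, and the three paths have disjoint interiors.

The cycles $\gamma_1-\gamma_2$, $\gamma_2-\gamma_3$ and $\gamma_3-\gamma_1$ are irreducible vectors of $\Lambda$ with sum zero. Their pairwise products are minus the lengths of the three paths. By Lemma~\ref{linear}(3), one of these lengths is $1$. The paths $\gamma_2$ and $\gamma_3$ have length at least $2$, so $h_+=1$.
\end{proof}

We record one consequence, which is used twice.

\begin{lemma}\label{parity}
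Suppose that there is only one blue point $B$ on the right, and that $h(B)=1$. Then $B$ is a difference of two coordinate vectors whose weights differ by one. Moreover there are points on the left, they are all red, and there is only one red point on the right.
\end{lemma}

\begin{proof}
The first claim holds because $|B|^2=2$, $\rho\cdot B=1$ and every $\rho_k$ is at least $2$. The product of $B$ with itself or with a red point on the right is $2$, and its product with a blue point on the left is $0$. The outer points form a basis of $\Z^r$ and $B\notin2\Z^r$, so $B$ has odd product with one of them. So there is a red point on the left, and we apply Lemma~\ref{shape}(a) and (c).
\end{proof}

\subsection{Enumeration when $j=1$}\label{j1}

Here $\rho_1=2$. By Lemma~\ref{dictionary}, each coordinate vector of weight $2$ is a blue outer point minus a red outer point, and the heights of these two points differ by one. No outer point has height $0$, so the two points are on the same side. By Lemma~\ref{shape}(a) and (b), their heights are $1$ and $2$.

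Since $j=1$, the map $X\mapsto f_0+f_1-X$ takes $\PP$ to another simplex as in Lemma~\ref{normal}, with the colours exchanged. So we may assume that the points of height at least $2$ are red. Then:
\begin{equation}\label{twos}
\text{each $e_k$ of weight $2$ is a blue point of height $1$ minus a red point of height $2$.}
\end{equation}

Let $B_1,\dots,B_\ell$ be the blue points of height $1$, and let $R$ be a red point of height $2$. There is no red point $P$ of height $1$, since \eqref{gram} would give $|P-B_1|^2=0$. We have $|B_i|^2=2$, $|R|^2=3$ and $B_i\cdot R=2$. So $a_i=B_i-R$ has $|a_i|^2=1$ and $\rho\cdot a_i=2$. The $a_i$ are therefore distinct coordinate vectors of weight $2$, with
\[
B_i\cdot a_i=0,\qquad R\cdot a_i=-1.
\]
Write $R=R'-a_1-\dots-a_\ell$. Then $|R'|^2=3-\ell$ and $\rho\cdot R'=2\ell-1\neq0$, so $\ell\in\{1,2\}$.

\begin{description}
\item[Case $\ell=2$]
Then $R'$ is a coordinate vector $b$ of weight $3$. The points
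\[
B_1=b-a_2,\qquad B_2=b-a_1,\qquad R=b-a_1-a_2
\]
form a basis of the span of $a_1,a_2,b$. By Lemma~\ref{shape}(c), the remaining outer points, if there are any, are red and all lie on one side. So Lemma~\ref{tail} applies.

If they are on the left, then $\pi\cdot B_i=1$ and $\pi\cdot R=0$, so $\pi=a_1+a_2+2b$. The remaining weights are then $11$. This contradicts \eqref{CM}, since $11>1+1+2+2+3$.

If they are on the right, then $\pi\cdot B_i=2$ and $\pi\cdot R=2$, so $\pi=2b$ and the remaining weights are $7$. We obtain \fbox{$\sigma=(1,2,2,3,7^{[m]})$}.

\item[Case $\ell=1$]
Write $B=B_1$ and $a=a_1$. By Lemma~\ref{parity}, $B$ and $R$ are the only points on the right, and the left is non-empty and red. By \eqref{twos}, $a=e_1$ is the only coordinate vector of weight $2$. Every point $P$ on the left has $P\cdot B=1$ and $P\cdot R=0$, so $P\cdot a=1$. Put $b=e_2$. By \eqref{CM} its weight is $3$ or $4$. We apply Lemma~\ref{dictionary} to $s=b-a$.

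Suppose that $b$ has weight $4$. Then $s=B-Q$, where $Q$ is red and $|h(Q)-1|=2$. So $h(Q)=-1$ and $|Q|^2=2$. Since $Q\cdot a=1$ and $\rho\cdot Q=-1$, the vector $a-Q$ is a coordinate vector of weight $3$. But there is no such vector.

So $b$ has weight $3$. We have $s\neq B$, because $B\cdot a=0$. Hence $Q=a-b$ is a red point. It satisfies $|h(Q)|=1$, so $h(Q)=-1$. From $Q\cdot B=1$ we get $B\cdot b=-1$, so $B=c-b$ for a coordinate vector $c$ of weight $4$. The points $B$, $R=B-a$ and $Q$ form a basis of the span of $a,b,c$.

The remaining outer points, if there are any, are red and on the left, so Lemma~\ref{tail} applies. We have $\pi\cdot B=1$, $\pi\cdot R=0$ and $\pi\cdot Q=1$. So $\pi=a+c$ and the remaining weights are $7$. We obtain \fbox{$\sigma=(1,2,3,4,7^{[m]})$}.
\end{description}

\subsection{Enumeration when $j\geq2$}\label{j2}

By Lemma~\ref{shape}, there is exactly one blue point $B$ on the right.

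\subsubsection{Case where no red point has height $1$}
Then $h(B)=1$, and Lemma~\ref{parity} applies. Let $R$ be the only red point on the right. Put $a=e_1$. By \eqref{rho1}, its weight is $j$ or $j+1$, and we rule out both.

\begin{description}
\item[If $a$ has weight $j$]
By Lemma~\ref{dictionary}, $Q=-a$ is a red point, and $|h(Q)|=j-1$. Since $|Q\cdot B|\leq1$, the point $Q$ is on the left and $Q\cdot B=1$. So $B=c-a$ for a coordinate vector $c$.

Let $P$ be any other point on the left. Then $|h(P)|\geq j-1$, because $|P|^2\geq1$. Hence $P\cdot Q=0$ and $P\cdot B=1$, which give $P\cdot c=1$. On the other hand, $R\cdot Q=1-j$ and $R\cdot B=2$ give $R\cdot c=j+1\geq3$. The $c$--coordinates of the points are thus $0$, $1$ and $j+1$, contrary to Lemma~\ref{gap}.

\item[If $a$ has weight $j+1$]
By Lemma~\ref{dictionary}, $Q=B-a$ is a red point, and $Q\cdot B=2-B\cdot a$. If $Q$ were on the left, then $B\cdot a=1$, and $a-B$ would be a coordinate vector of weight $j<\rho_1$. So $Q=R$, which gives $B\cdot a=0$ and $R\cdot a=-1$.

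Every point $P$ on the left has $P\cdot a=P\cdot B-P\cdot R=j\geq2$. The $a$--coordinates of the points are thus $-1$, $0$ and $j$, contrary to Lemma~\ref{gap}.
\end{description}

\subsubsection{Case where some red point has height $1$}
Such a point has squared length $3-j$. So $j=2$, and the red points of height $1$ are $-a_1,\dots,-a_\ell$, where the $a_i$ are coordinate vectors of weight $2$. By \eqref{gram}, $B\cdot a_i=-2$ for all $i$, so $h(B)\geq3$. By Lemma~\ref{shape}(b), there are no further points on the right. For a point $P$ on the left, \eqref{gram} and Lemma~\ref{shape}(c) give:
\begin{itemize}
\item if $P$ is blue, then $P\cdot a_i=-1$ for all $i$, and $P\cdot B=0$;
\item if $P$ is red, then $\ell=1$, $P\cdot a_1=1$ and $P\cdot B=1$.
\end{itemize}

If $a$ is any coordinate vector of weight $2$, then $-a$ is a red point by Lemma~\ref{dictionary}. It cannot be on the left, so $a$ is one of the $a_i$. There are more than $\ell$ outer points, so $r>\ell$. Put $b=e_{\ell+1}$ and let $\tau$ be its weight. By \eqref{CM}, $3\leq\tau\leq2\ell+3$.

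\begin{description}
\item[If $\tau=2i+1$ with $1\leq i\leq\ell$]
By Lemma~\ref{dictionary}, $Q=b-a_1-\dots-a_i$ is a blue point. It is not $B$, so it is on the left. Hence $i=\ell$ and $h(Q)=-\ell$. From $Q\cdot B=0$ we get $B\cdot b=-2\ell$.

Any other point $P$ on the left is blue. Since $\rho\cdot P=1$, it has a non-zero coordinate besides those along the $a_i$. So $|P|^2\geq\ell+1$ and $|h(P)|\geq\ell$. Hence $P\cdot Q=\ell$, which gives $P\cdot b=0$. The $b$--coordinates of the points are $-2\ell$, $0$ and $1$, contrary to Lemma~\ref{gap}.

\item[If $\tau=2i+2$ with $1\leq i\leq\ell$]
By Lemma~\ref{dictionary}, $Q=a_1+\dots+a_i-b$ is a red point, necessarily on the left. Hence $\ell=1$, $Q=a_1-b$ and $h(Q)=-2$. From $Q\cdot B=1$ we get $B\cdot b=-3$.

Any other point $P$ on the left is red, with $P\cdot a_1=1$ and $\rho\cdot P=-2$. So $|h(P)|=|P|^2\geq2$. Hence $P\cdot Q=1$, which gives $P\cdot b=0$. The $b$--coordinates of the points are $-3$, $-1$ and $0$, contrary to Lemma~\ref{gap}.

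\item[If $\tau=2\ell+3$]
By Lemma~\ref{dictionary}, $b-a_1-\dots-a_\ell=P-Q$ for outer points $P$ blue and $Q$ red. If $P$ were on the left, then $Q\cdot a_i=0$ for all $i$, and no red outer point has this property. So $P=B$ and $Q\cdot a_i=-1$ for all $i$. This forces $\ell=1$ and $Q=-a_1$. Hence $\tau=5$ and $B=b-2a_1$.

Points on the left would all have $b$--coordinate $-2$ if blue, and $3$ if red. The other points have $b$--coordinate $0$ or $1$. By Lemma~\ref{gap} there are no points on the left, so $r=2$. We obtain \fbox{$\sigma=(1,1,2,5)$}.
\end{description}

This completes the proof of Proposition~\ref{lattice}.

\subsection{Conclusion}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{lensthm}]
Let $\sigma$ and $\sigma'$ be the changemakers that Theorem~\ref{change} attaches to $K(p)$ and $K(p+1)$. They have the same entries larger than $1$, and there is at least one such entry because $g>0$. Since $|\sigma'|^2=|\sigma|^2+1$, we have $\sigma'=(1,\sigma)$. Both orthogonal complements are linear, so $\sigma$ is one of the vectors of Proposition~\ref{lattice}.

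These vectors have squared lengths $49m+18$, $49m+30$ and $31$, and these numbers are all distinct. So $p$ determines $\sigma$, and exactly one knot $K'$ in Table~\ref{table} has lens space slopes $p$ and $p+1$. (The lens space surgeries on these knots are computed in \cite[Theorem~3.1 and Table~1]{ALR}.) The previous paragraph applies to $K'$ too, so $K$ and $K'$ have the same changemakers $\sigma$ and $(1,\sigma)$. By Theorem~\ref{change}, they have the same two oriented lens space surgeries and the same knot Floer homology. The genus formula in that theorem gives the third column of Table~\ref{table}.
\end{proof}

\section{$(S^H,T^H,T)$ triples}\label{lenstor}

In this section and the next, $K$ is a hyperbolic knot with a lens space slope $p\geq2$. Such a knot is fibred, and the degeneracy slope of its stable lamination is an integer $d$ (Theorem~\ref{lam}).

\begin{theorem}\label{torthm}
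If $K(\beta)$ is toroidal, then $\Delta(p,\beta)\leq3$. If equality holds, then $d=p+\e$ and $\beta\in\{p+3\e,\ p+\frac32\e\}$ for some $\e=\pm1$.
\end{theorem}

\begin{proof}
A lens space contains no essential lamination. So Theorem~\ref{lam}(1) gives
\begin{equation}\label{pd}
|p-d|\leq1.
\end{equation}
Write $\beta=\frac ab$ in lowest terms with $b\geq1$. By Theorem~\ref{lam}(2) we have $|a-bd|\leq2$, and by Theorem~\ref{GL} we have $b\leq2$.
\begin{description}
\item[Case $b=1$] Then $|a-p|\leq|a-d|+|d-p|\leq3$. Equality forces $d-p=\e$ and $a-d=2\e$.
\item[Case $b=2$] Then $a$ is odd, so $|a-2d|=1$. Hence $|a-2p|\leq|a-2d|+2|d-p|\leq3$. Equality forces $d-p=\e$ and $a-2d=\e$.\qedhere
\end{description}
\end{proof}

\section{$(S^H,T^H,Z)$ triples}\label{lensseif}

\begin{theorem}\label{seifthm}
Suppose that $K(\beta)$ is of type $Z$. Then $\Delta(d,\beta)\leq1$. Consequently:
\begin{itemize}
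\item if $\beta$ is an integer, then $\Delta(p,\beta)\leq2$, and equality forces $d=\frac12(p+\beta)$;
\item if $\beta$ is not an integer, then $\beta=d\pm\frac1b$ for some $b\geq2$, and $\Delta(p,\beta)=1$ unless $d=p\pm1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{lam}(2) we have $\Delta(d,\beta)\leq2$, and so $\beta\geq d-2\geq p-3$ by \eqref{pd}. Greene's inequality in Theorem~\ref{Lspace} shows first that $p\geq3$, and then that $2g-1<p-3$. So $\beta>2g-1$, and $K(\beta)$ is an L--space by the same theorem.

If $\Delta(d,\beta)=2$, then $K(\beta)$ contains an essential lamination by Theorem~\ref{lam}(1). This contradicts Theorem~\ref{Brit}. So $\Delta(d,\beta)\leq1$, and both items follow from \eqref{pd}.
\end{proof}

Theorems~\ref{lensthm}, \ref{torthm} and~\ref{seifthm} together prove Theorem~\ref{main}.

\begin{remark}
Excluding the non-integral slopes in Theorem~\ref{seifthm} will need a further use of hyperbolicity. The $(2,2uv+1)$--cable of the $(u,v)$ torus knot has the lens space slope $p=4uv+1$. For every $b\geq2$, its slope $p+1+\frac1b$ is of type $Z$ and is at distance $b+1$ from $p$. These slopes have exactly the form allowed by Theorem~\ref{seifthm}, with the cabling slope $p+1$ in the role of $d$.
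\end{remark}

\appendix
\section{Facts used in this article}

\subsection{Concerning lattices}

The \emph{flow lattice} of a finite graph $G$ with oriented edges is $H_1(G;\Z)$, viewed inside the lattice that has the edges as an orthonormal basis. By a \emph{cycle} we mean an embedded circle in $G$. The next two lemmata are standard (compare \cite[Section~3]{Greene}), and we include the short proofs.

\begin{lemma}\label{flows}
The irreducible vectors of a flow lattice are the oriented cycles.
\end{lemma}

\begin{proof}
A non-zero flow $v$ is positive along some oriented cycle $z$, and then $z\cdot(v-z)\geq0$. So $v=z$ if $v$ is irreducible. Conversely, suppose that an oriented cycle equals $x+y$ with $x\cdot y\geq0$. Its coordinates lie in $\{0,\pm1\}$, so $x$ and $y$ have disjoint supports, contained in the cycle. A proper subset of the edges of a cycle supports no non-zero flow, so $x=0$ or $y=0$.
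\end{proof}

\begin{lemma}\label{linear}
A linear lattice $\Lambda$ of rank $n$ has a simplex. For any simplex $(\PP,h)$ the following hold.
\begin{enumerate}
\item If $\sum x_P=0$, then
\[
\Big|\sum_{P}x_PP\Big|^2=\sum_Px_P^2+\sum_{t\in\Z+\frac12}\Big(\sum_{h(P)<t}x_P\Big)^2.
\]
\item The irreducible vectors of $\Lambda$ are the differences of distinct points. Up to sign, there are $\binom{n+1}2$ of them.
\item If three irreducible vectors have sum zero, then two of them have product $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq i\leq n$, take the point $v_1+\dots+v_i$ with height $\sum_{k\leq i}(|v_k|^2-2)$. These points satisfy \eqref{dist}.

The two sides of (1) are quadratic forms on $\Lambda$ that agree on every $P-Q$, so they are equal by polarisation. Now take a path with vertices the integers from $\min h$ to $\max h$, and one extra vertex, joined to $h(P)$ by an edge for each $P\in\PP$. By (1), $\Lambda$ is the flow lattice of this graph, with $x_P$ the flow through the edge of $P$. The oriented cycles are the vectors $P-Q$, so (2) follows from Lemma~\ref{flows}.

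Three irreducible vectors with sum zero are $P-Q$, $Q-R$ and $R-P$ for three distinct points. We may assume that $h(Q)$ is the middle one of the three heights. Then \eqref{dist} gives $(P-Q)\cdot(Q-R)=-1$.
\end{proof}

\subsection{Concerning lens space surgeries}

Every oriented lens space bounds a negative definite linear plumbing with weights at most $-2$. Minus its intersection form is a linear lattice, which we call the lattice of the lens space.

\begin{theorem}[Greene, McCoy]\label{change}
Let $K$ be a knot, and let $p\geq2$ be an integer such that $K(p)$ is a lens space. There is a changemaker $\sigma$ with $|\sigma|^2=p$ and the following properties.
\begin{enumerate}
\item The lattice of $K(p)$ is isomorphic to $\sigma^\perp$, and it determines $K(p)$ as an oriented manifold \cite[Theorem~1.6 and Section~3]{Greene}.
\item The vector $\sigma$ determines the Alexander polynomial of $K$, and $2g=\sum\sigma_i(\sigma_i-1)$ \cite[Lemma~2.5 and Proposition~3.1]{GreeneCabling}. Hence it determines $\HFK(K)$ \cite{OSlens}.
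\item The list of entries of $\sigma$ larger than $1$ depends only on $K$, and not on $p$ \cite[Theorem~1.5]{McCoy}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Lspace}
Let $K$ be a hyperbolic knot with a lens space slope $p>0$. Then
\[
2g-1\leq p-2\sqrt{(4p+1)/5}
\]
\cite[Theorem~1.4]{Greene}, and $K(\beta)$ is an L--space for every rational $\beta\geq2g-1$ \cite{OSrational}.
\end{theorem}

\subsection{Concerning laminations and exceptional slopes}

A knot with a positive lens space surgery is fibred with right-veering monodromy. The next statement combines this fact with results of Honda--Kazez--Mati\'c, Gabai \cite{Gabai}, Gabai--Oertel \cite{GO} and Wu \cite{Wu}. They are collected in this form in \cite[Remark~1.2, Proposition~2.3 and Theorems~2.4--2.6]{Ni}.

\begin{theorem}\label{lam}
Let $K$ be a hyperbolic knot with a positive lens space surgery. The degeneracy locus of the stable lamination of its monodromy is a single curve of integral slope $d$. For every slope $\beta$:
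\begin{enumerate}
\item if $\Delta(d,\beta)\geq2$, then $K(\beta)$ contains an essential lamination, and so has infinite fundamental group;
\item if $\Delta(d,\beta)\geq3$, then $K(\beta)$ is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{theorem}[Brittenham \cite{Brit}, Claus; see {\cite[Theorem~2.2 and Section~3]{Ni}}]\label{Brit}
A manifold of type $Z$ that contains an essential lamination carries a co-orientable taut foliation, and so is not an L--space.
\end{theorem}

\begin{theorem}[Gordon--Luecke \cite{GLtori}]\label{GL}
A toroidal slope on a hyperbolic knot in $S^3$ has denominator at most $2$.
\end{theorem}

\end{document}
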